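\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\oo{\infty}
\def\bP{\mathbf P}
\def\bQ{\mathbf Q}
\def\bR{\mathbf R}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\newtheorem{ex}{Example}

\title[The threshold of a Hsu-Robbins-Erd\H os series]{The exact convergence threshold of Hsu-Robbins-Erd\H os series with arbitrary weights and normalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For each $n$, let $S_n$ be a sum of independent real random variables. We determine the value of $\e$ at which $\sum_n\tau_nP(|S_n|\ge\e a_n)$ passes from divergence to convergence, with no assumption on the weights $\tau_n\ge0$, the normalizations $a_n>0$ or the laws of the summands. For identically distributed summands we also give an elementary three-condition test for convergence at every $\e>0$, which dispenses with all the growth and regularity hypotheses in a theorem of Pruss~(1998). The main tool is a two-sided estimate of $P(|S|\ge x)$ for an arbitrary independent sum $S$, accurate up to a factor $1\pm\delta$ in $x$ and a factor depending only on $\delta$ in the probability. The estimates of Hitczenko and Montgomery-Smith~(2001) and of Klass and Nowicki~(2007, 2010) lose a fixed factor in $x$. The proof combines exponential tilting with Harris's inequality and the van der Waerden bound for permanents.
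\end{abstract}

\maketitle

\section{Introduction and main result}
Let $S_n=X_1+\dots+X_n$, where the $X_i$ are independent and identically distributed. By the theorem of Hsu and Robbins~\cite{HR} and Erd\H os~\cite{Erdos}, the series $\sum_nP(|S_n|\ge\e n)$ is finite for every $\e>0$ exactly when $X_1$ is centered and square integrable. The extensions due to Baum and Katz~\cite{BK}, Klesov~\cite{Klesov} and others lead to the general series
\begin{equation}\label{eq:series}
 \sum_{n=1}^\oo\tau_nP(|S_n|\ge\e a_n).
\end{equation}
Write $T(y)=E[X_1^2\,1_{\{|X_1|<y\}}]$. Pruss~\cite[Theorem~1]{Pruss} characterized the convergence of \eqref{eq:series} for all $\e>0$ by a condition on the medians of $S_n$ together with
\begin{equation}\label{eq:pruss}
 \sum_n n\tau_nP(|X_1|\ge\e a_n)<\oo,\qquad
 \sum_n\tau_ne^{-\e^2a_n^2/(nT(\e a_n))}<\oo
\end{equation}
for all $\e>0$. He assumes that $a_n$ increases to infinity and that $\tau_n$ and $a_n$ are linked by growth conditions. For necessity he also imposes a regularity condition on $\{\tau_n\}$, called Condition~A. We shall remove all of these hypotheses, allow the summands to have different laws, and locate the value of $\e$ at which \eqref{eq:series} begins to converge.

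The words ``increasing'' and ``decreasing'' are meant in the weak sense. We write $y_+=\max(y,0)$ and use the conventions $\inf\varnothing=\oo$ and $e^{-\oo}=0$.

Consider a single sum $S=X_1+\dots+X_n$ of independent real random variables. Choose a median $c_i$ of each $X_i$, put $c=\sum c_i$ and $Z_i=X_i-c_i$, and let $P_i$ be the law of $Z_i$. Let $D(Q\|R)=\int\log(dQ/dR)\,dQ$ denote relative entropy, which is $\oo$ unless $Q\ll R$. For an $n$-tuple $\bQ=(Q_1,\dots,Q_n)$ of probability measures on $\R$, put $D(\bQ)=\sum_iD(Q_i\|P_i)$ and
\[
 N_\bQ^+(y)=\sum_iQ_i((y,\oo)),\qquad N_\bQ^-(y)=\sum_iQ_i((-\oo,-y)).
\]
Define
\begin{gather*}
 m(\bQ)=c+\int_0^\oo\bigl(\lfloor N_\bQ^+(y)\rfloor-\lfloor N_\bQ^-(y)\rfloor\bigr)\,dy,\\
 I(x)=\inf\{D(\bQ):|m(\bQ)|\ge x\}.
\end{gather*}
The integrand vanishes for large $y$, so $m(\bQ)$ always exists. Without the integer parts, $m(\bQ)$ would be the mean of $S$ under the changed laws, as in the Cram\'er-Sanov rate function. The integer parts express the fact that a fraction of a large summand cannot occur. Our main result is that this one correction suffices.

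\begin{thm}\label{th:main}
For each $n$, let $S_n$ be a sum of finitely many independent real random variables, and let $I_n$ be the corresponding function $I$. Let $\tau_n\ge0$ and $a_n>0$ be arbitrary, and put
\[
 \e_0=\inf\Bigl\{\e>0:\sum_{n=1}^\oo\tau_ne^{-I_n(\e a_n)}<\oo\Bigr\}\in[0,\oo].
\]
Then \eqref{eq:series} converges for every $\e>\e_0$ and diverges for every $\e\in(0,\e_0)$. In particular, it converges for all $\e>0$ if and only if $\e_0=0$.
\end{thm}

Theorem~\ref{th:main} comes from a tail estimate for a single sum. The estimate also shows that the optimization over measures can be replaced by one over boundedly many real numbers, which we now describe.

Let $z_j$ be the $j$th largest of the numbers $(Z_i)_+$, with $z_j=0$ for $j>n$. For a vector $u=(u_1,\dots,u_k)$ with $u_1\ge\dots\ge u_k\ge0$, put
\[
 |u|=u_1+\dots+u_k,\qquad A_u=\{z_j\ge u_j\text{ for all }j\le k\}.
\]
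All vectors called $u$ below are of this kind. For $b>0$, let
\begin{gather*}
 \omega_b(z)=\max(-b,\min(z,b)),\qquad W_b=c+\sum_i\omega_b(Z_i),\\
 \Gamma_b(w)=\inf_{t\ge0}E\bigl[e^{t(W_b-w)}\bigr].
\end{gather*}
For a positive integer $M$, put
\[
 H_M^+(x)=\max_{1\le k\le e^{3M}}\ \sup_{u=(u_1,\dots,u_k)}P(A_u)\,\Gamma_{x/(kM)}(x-|u|).
\]
Define $H_M^-$ in the same way from the $-X_i$ and $-c_i$, and let $H_M=\max(H_M^+,H_M^-)$. Thus a few large summands cover part of the distance $x$, and a Chernoff bound accounts for the rest.

\begin{thm}\label{th:tail}
Let $0<\delta<1$ and let $M\ge1200\,\delta^{-2}$ be an integer. There is a finite constant $C$, depending only on $\delta$ and $M$, such that for every finite sum $S$ of independent real random variables and every $x>0$:
\begin{enumerate}
\item[\upn{(a)}] $P(|S|\ge(1+\delta)x)\le Ce^{-I(x)}$,
\item[\upn{(b)}] $e^{-I((1+\delta)x)}\le CH_M(x)$, and
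\item[\upn{(c)}] $H_M(x)\le CP(|S|\ge(1-\delta)x)$.
\end{enumerate}
Consequently, there is a finite $C_\delta$ depending only on $\delta$ such that
\begin{equation}\label{eq:two-sided}
 C_\delta^{-1}e^{-I((1+\delta)x)}\le P(|S|\ge x)\le C_\delta\,e^{-I((1-\delta)x)}.
\end{equation}
\end{thm}

Both theorems are proved in Section~\ref{sec:proofs}. The closest earlier work concerns distribution-free tail estimates. For identically distributed summands, Hahn and Klass~\cite{HK} constructed a function $F$ for which the one-sided tail lies between a constant multiple of $F^2$ and $2F$. Hitczenko and Montgomery-Smith~\cite[Theorem~5.1]{HMS} found an $f$ with
\[
 C^{-1}f(Cx)\le P(|S|>x)\le Cf(x/C)
\]
for a class of sums that includes those with symmetric, non-negative or identically distributed terms. Klass and Nowicki~\cite{KN1} estimated the quantiles of symmetric sums within a factor of $2$ on either side, after a bounded change of the probability level. They treated general independent summands, again with fixed numerical factors, in~\cite{KN2}.

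A fixed loss in $x$ is harmless in deciding whether $\e_0=0$, but it determines a non-zero $\e_0$ only up to a factor. Exact thresholds are known under structural assumptions; see for instance Rozovsky~\cite{Roz}, where the law is in the domain of attraction of the normal law. As far as we know, neither \eqref{eq:two-sided} nor a formula for the threshold in general has appeared before. We share with \cite{HK,HMS,KN1} the idea of separating the large summands and treating the others by an exponential estimate. The gain in accuracy comes from keeping track of the number and sizes of the large summands.

\begin{rmrk}\label{rk:limits}
Theorem~\ref{th:main} does not decide the single value $\e=\e_0$. At that value the convergence of $\sum\tau_ne^{-I_n(\e a_n)}$ is neither necessary nor sufficient, and neither half of \eqref{eq:two-sided} holds with $\delta=0$ (Example~\ref{ex:critical}). Our constant $C_\delta$ is doubly exponential in $\delta^{-2}$, and we make no claim about its true order.
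\end{rmrk}

\begin{rmrk}
Suppose that $X_i=s_i>0$ with probability $e^{-Lw_i}$, where $w_i>0$, and $X_i=0$ otherwise. As $L\to\oo$, the quantity $-L^{-1}\log P(S\ge x)$ tends to $\min\{\sum_{i\in B}w_i:\sum_{i\in B}s_i\ge x\}$. So any estimate with $\delta=0$ has to contain the exact solution of the knapsack problem. The form of $H_M$ is analogous to Sahni's approximation scheme~\cite{Sahni} for that problem, in which a few large items are enumerated separately.
\end{rmrk}

In the setting of~\cite{Pruss}, the question whether $\e_0=0$ has a more elementary answer. For identically distributed $X_i$ and $x>0$, put
\begin{gather*}
 J_n(x)=\max_{1\le k\le n}\Bigl[\min\Bigl(\frac1e,\ \frac nkP\bigl(|X_1|\ge x/k\bigr)\Bigr)\Bigr]^k,\\
 \kappa_n(x)=\inf\{k\in\mathbb Z:k\ge1,\ x^2\le knT(x/k)\}.
\end{gather*}

\begin{thm}\label{th:three}
Let $X_1,X_2,\dotsc$ be independent and identically distributed, and let $\mu_n$ be a median of $S_n=X_1+\dots+X_n$. Let $\tau_n\ge0$ and $a_n>0$ be arbitrary. Then \eqref{eq:series} converges for all $\e>0$ if and only if, for all $\e>0$:
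\begin{enumerate}
\item[\upn{(i)}] $\sum_n\tau_n1_{\{|\mu_n|>\e a_n\}}<\oo$,
\item[\upn{(ii)}] $\sum_n\tau_nJ_n(\e a_n)<\oo$, and
\item[\upn{(iii)}] $\sum_n\tau_ne^{-\kappa_n(\e a_n)}<\oo$.
\end{enumerate}
\end{thm}

Condition (i) is Pruss's median condition. The term $k=1$ in (ii) is a capped form of the first condition in \eqref{eq:pruss}. Since $\kappa_n(x)\ge x^2/(nT(x))$, condition (iii) is implied by the second. Example~\ref{ex:pruss} shows that the two conditions of \eqref{eq:pruss} cannot be kept as they stand. An implicit test for $\e_0=0$ in this setting can be read off from~\cite{HMS}, and $J_n$ and $\kappa_n$ are close in spirit to Lata\l a's moment formula~\cite{Latala}. The contribution of Theorem~\ref{th:three} is thus its explicit form. We prove it directly at the end of Section~\ref{sec:proofs}.

\section{Corollaries and applications}\label{sec:cor}
For identically distributed summands, the threshold can be computed from the tails and the truncated moment generating function of one variable.

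\begin{cor}\label{cor:iid}
Let $X_1,X_2,\dotsc$ be independent and identically distributed with median $c_1$. Put $Z=X_1-c_1$ and $S_n=X_1+\dots+X_n$. For an integer $M>1200$, let $h_{n,M}(x)$ be the supremum of
\[
 \prod_{j=1}^r\min\bigl(1,nP(\eta Z\ge u_j)\bigr)\cdot
 \inf_{t\ge0}e^{-t(x-\eta nc_1-|u|)}\bigl(E\bigl[e^{\eta t\,\omega_{x/(kM)}(Z)}\bigr]\bigr)^n
\]
over $\eta=\pm1$, $1\le k\le e^{3M}$, $0\le r\le\min(k,n)$ and $u_1\ge\dots\ge u_r>0$. Put
\[
 \e_M=\inf\Bigl\{\e>0:\sum_n\tau_nh_{n,M}(\e a_n)<\oo\Bigr\},\qquad\delta=(1200/M)^{1/2}.
\]
Then $\e_0/(1+\delta)\le\e_M\le\e_0/(1-\delta)$. In particular, $\e_M\to\e_0$ as $M\to\oo$.
\end{cor}

\begin{proof}
Let $u$ have $r$ non-zero entries. If $r>n$, then $A_u$ is empty. If $1\le r\le n$, we claim that
\[
 (4r)^{-r}\prod_{j\le r}\pi_j\le P(A_u)\le\prod_{j\le r}\pi_j,\qquad\pi_j=\min(1,nP(Z\ge u_j)).
\]
The indices $j$ with $\pi_j<1$ form an initial segment, and the union bound for that segment gives the upper estimate. For the lower one, take $r$ disjoint blocks of $\lfloor n/r\rfloor\ge n/(2r)$ variables. The $j$th block contains a variable that is at least $u_j$ with probability at least $1-e^{-\pi_j/(2r)}\ge\pi_j/(4r)$.

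Hence $h_{n,M}$ agrees with the function $H_M$ of $S_n$ up to a factor depending only on $M$. The first inequality of the Corollary now follows from Theorem~\ref{th:tail}(b), and the second from Theorems~\ref{th:main} and~\ref{th:tail}(c).
\end{proof}

In~\cite{Pruss}, arrays are handled by comparing them with identically distributed sums. The comparison inequalities of Pruss~\cite{Pruss:comp} and of Montgomery-Smith and Pruss~\cite{MSP} lose a fixed factor in the level. For real summands with median zero, that factor can be brought arbitrarily close to~$1$.

\begin{cor}
Let $X_1,\dots,X_n$ be independent, each having $0$ as a median. Let $\tilde S$ be the sum of $n$ independent variables whose common law is the average of the laws of the $X_i$. For $0<\delta<1$ and $x>0$,
\[
 P(|X_1+\dots+X_n|\ge(1+\delta)x)\le C'_\delta\,P(|\tilde S|\ge x),
\]
where $C'_\delta$ depends only on $\delta$.
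\end{cor}

\begin{proof}
The average law $\bar P$ also has median $0$, so we may take all the $c_i$ to be $0$ for both sums. Given $\bQ$, let $\bar Q=n^{-1}\sum Q_i$. Then $m(\bar Q,\dots,\bar Q)=m(\bQ)$, and $nD(\bar Q\|\bar P)\le D(\bQ)$ by the joint convexity of relative entropy. So the function $I$ of $\tilde S$ is at most that of $\sum X_i$. Apply \eqref{eq:two-sided} to both sums with $\delta/3$ in place of $\delta$, noting that $(1-\delta/3)(1+\delta)\ge1+\delta/3$.
\end{proof}

The remaining examples concern the sharpness of our statements.

\begin{ex}\label{ex:pruss}
Without Pruss's growth hypotheses, his conditions are not sufficient. Let $n_1=3$ and $n_{l+1}=n_l^{2l}$. Let $X_1$ be symmetric, with $P(|X_1|=n_l/l)=n_l^{-3}$ for $l\ge1$ and the remaining mass at $0$. Take $a_n=n$ and $\tau_n=1$, except that $\tau_{n_l}=n_l^{3l}$.

Then $E[X_1^2]<\oo$, and for $l>1/\e$ we have
\[
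 n_l\tau_{n_l}P(|X_1|\ge\e n_l)\le2n_l^{3l+1}n_{l+1}^{-3}=2n_l^{1-3l}.
\]
Also $\log\tau_n=o(n)$. So both conditions in \eqref{eq:pruss} hold, and $0$ is a median of every $S_n$. However, the term $k=l$ gives $J_{n_l}(n_l)\ge(ln_l^2)^{-l}\ge1/\tau_{n_l}$. By Theorem~\ref{th:three}, the series \eqref{eq:series} diverges for some $\e>0$.

Nor are the conditions necessary. If $X_1$ is a random sign, $a_n=n^2$ and $\tau_n=e^{n^4}$, then \eqref{eq:series} has only finitely many non-zero terms, while the second series in \eqref{eq:pruss} diverges. In both constructions $\tau_n\ge1$, so Condition~A holds by \cite[Proposition~1]{Pruss}.
\end{ex}

\begin{ex}
The integer parts in $m(\bQ)$ are needed. Let $S_n$ consist of one summand, equal to $1$ with probability $e^{-2n}$ and to $0$ otherwise. Take $a_n=1$ and $\tau_n=e^n$. Then \eqref{eq:series} converges for all $\e>0$. But the law with masses $\e$ at $1$ and $1-\e$ at $0$ has mean $\e$ and relative entropy $2\e n+O(1)$. The test without integer parts would therefore predict divergence for $\e<1/2$.
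\end{ex}

\begin{ex}\label{ex:critical}
Let $S_n$ be a sum of $n$ random signs, with $c_i=0$, and let $\alpha=\frac34\log\frac32+\frac14\log\frac12$. If $4$ divides $n$, then giving every summand the masses $\frac34$ at $1$ and $\frac14$ at $-1$ shows that $I_n(n/2)\le\alpha n$. By Stirling's formula, $P(|S_n|\ge n/2)=O(n^{-1/2}e^{-\alpha n})$. Take $a_n=n/2$, with $\tau_n=e^{\alpha n}/n$ if $4$ divides $n$ and $\tau_n=0$ otherwise. At $\e=1$, the series \eqref{eq:series} converges and $\sum\tau_ne^{-I_n(a_n)}$ diverges.

For the opposite behaviour, let every $S_n$ be a sum of two independent variables with density $\frac12e^{-|y|}$, so that $P(|S_n|\ge x)=(1+x/2)e^{-x}$. If $m(\bQ)\ge x$, then the numbers $v_j$ of Lemma~\ref{lem:jumps} below satisfy $v_1+v_2\ge x$, and that Lemma gives
\[
 e^{-D(\bQ)}\le e^2P(A_{(v_1,v_2)})\le e^{2-x}.
\]
By symmetry, $e^{-I_n(x)}\le e^{2-x}$. Take $a_n=n$ and $\tau_n=e^n/n^2$. At $\e=1$, the series \eqref{eq:series} diverges and $\sum\tau_ne^{-I_n(a_n)}$ converges. In both cases $\e_0=1$ by Theorem~\ref{th:main}.
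\end{ex}

\section{Proofs and auxiliary results}\label{sec:proofs}
Regard $Z_1,\dots,Z_n$ as the coordinates on $\R^n$, and write $\bP=(P_1,\dots,P_n)$. An event is increasing if its indicator is increasing in each coordinate. Harris's inequality~\cite{Harris,EPW} states that $P(A\cap B)\ge P(A)P(B)$ for increasing events $A$ and $B$.

If $P(A)>0$ and $Q_i$ is the conditional law of $Z_i$ given $A$, then
\begin{equation}\label{eq:csiszar}
 P(A)\le e^{-D(\bQ)}.
\end{equation}
Indeed, $-\log P(A)$ is the relative entropy of $P(\,\cdot\mid A)$ with respect to $P$, and this equals $D(\bQ)$ plus the relative entropy of $P(\,\cdot\mid A)$ with respect to $\prod Q_i$. This use of conditioning goes back to Csisz\'ar~\cite{Csiszar}.

Since $0$ is a median of each $Z_i$, and $1-a\ge4^{-a}$ for $0\le a\le\frac12$, we have for $b>0$
\begin{equation}\label{eq:nojump}
 \prod_iP(Z_i\le b)\ge4^{-N_\bP^+(b)},\qquad\prod_iP(Z_i\ge-b)\ge4^{-N_\bP^-(b)}.
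\end{equation}

Finally, we need to cut a given mass off the top of a finite measure $\nu$ on $\R$. For $a\ge0$, let $g_a^\nu(y)$ be the Lebesgue measure of
\[
 \{\theta\in[0,1]:\nu((y,\oo))+\theta\nu(\{y\})<a\}.
\]
This function increases with $a$, vanishes on $(-\oo,u)$ if $\nu([u,\oo))\ge a$, and satisfies
\[
 \int_{(y,\oo)}g_a^\nu\,d\nu=\min\bigl(a,\nu((y,\oo))\bigr),\qquad-\oo\le y<\oo.
\]

The first lemma turns a statement about expected numbers of large summands into a statement about their actual numbers.

\begin{lem}\label{lem:jumps}
Let $Q_i$ and $R_i$, $i\le n$, be probability measures on $\R$, and let $R=\prod R_i$. Suppose that $u=(u_1,\dots,u_k)$ satisfies $\sum_iQ_i([u_j,\oo))\ge j$ whenever $u_j>0$. Then
\[
 R(A_u)\ge\exp\Bigl(-k-\sum_iD(Q_i\|R_i)\Bigr).
\]
The hypothesis holds if each $u_j$ is either $0$ or equal to
\[
 v_j=\text{the Lebesgue measure of }\{y>0:N_\bQ^+(y)\ge j\}.
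\]
\end{lem}

\begin{proof}
The last assertion follows on letting $y$ increase to $v_j$.

We use the theorem of Egorychev~\cite{Eg} and Falikman~\cite{Fal} that $\per B\ge n!/n^n$ for every doubly stochastic $n\times n$ matrix $B$. It implies that if $(q_{ij})$ is doubly stochastic and $(a_{ij})$ is non-negative, then
\begin{equation}\label{eq:vdw}
 \per(a_{ij})\ge\frac{n!}{n^n}\exp\Bigl(-\sum_{i,j}q_{ij}\log\frac{q_{ij}}{a_{ij}}\Bigr).
\end{equation}
The deduction is the scaling argument used in~\cite{LSW}. By continuity, assume that all $a_{ij}>0$. Sinkhorn's theorem~\cite{Sinkhorn} gives $a_{ij}=\alpha_i\beta_jb_{ij}$, with $(b_{ij})$ doubly stochastic and $\alpha_i,\beta_j>0$. The left side of \eqref{eq:vdw} is then at least $(n!/n^n)\prod\alpha_i\prod\beta_j$. The right side is at most this quantity, because $\sum q_{ij}\log(q_{ij}/b_{ij})\ge0$.

After deleting zero entries, we may suppose that $u_k>0$, so that $k\le n$. With $\nu=\sum Q_i$, put $\phi_j=g_j^\nu-g_{j-1}^\nu$ for $1\le j\le k$, and $\phi_0=1-g_k^\nu$. These functions are non-negative and sum to $1$. For $j\ge1$, the function $\phi_j$ vanishes below $u_j$ and has $\nu$-integral $1$.

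Independently for each $i$, give $Z_i$ the label $j$ with probability $\phi_j(Z_i)$. Let $\pi$ be the probability under $R$ that each of the labels $1,\dots,k$ is used exactly once. That event implies $A_u$, so $\pi\le R(A_u)$. Put $q_{ij}=\int\phi_j\,dQ_i$ and $a_{ij}=\int\phi_j\,dR_i$. Relative entropy does not increase under a Markov kernel, so
\[
 \sum_{j=0}^kq_{ij}\log(q_{ij}/a_{ij})\le D(Q_i\|R_i).
\]

In each of the two matrices, split column $0$ into $n-k$ equal columns. If $k=n$, then all $q_{i0}$ vanish and we delete that column instead. This does not change $\sum q_{ij}\log(q_{ij}/a_{ij})$. The first matrix becomes doubly stochastic, and the second has permanent $f(n-k)\pi$, where $f(l)=l!/l^l$ and $f(0)=1$. Since $f(l+1)\ge f(l)/e$, we have $f(n)\ge e^{-k}f(n-k)$, and \eqref{eq:vdw} completes the proof.
\end{proof}

The next lemma consists of two lower bounds of Cram\'er-Kolmogorov type.

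\begin{lem}\label{lem:tilt}
Let $W$ be a constant plus a finite sum of independent variables with values in $[-b,b]$. Put $V=\Var W$ and $\Gamma(w)=\inf_{t\ge0}E[e^{t(W-w)}]$.
\begin{enumerate}
\item[\upn{(a)}] If $w\le E[W]+3$, $s>0$ and $s^2\ge2V+12b$, then
\[
 P(W\ge w-2s)\ge\tfrac12\Gamma(w).
\]
\item[\upn{(b)}] If $0<\sigma\le1$, $V\ge\sigma^2$ and $b\le\sigma^2/18$, then
\[
 P(W\ge E[W]+1)\ge\tfrac12e^{-84/\sigma^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $E[W]=0$. Let $\Lambda(t)=\log E[e^{tW}]$ and $dP^t=e^{tW-\Lambda(t)}dP$. Under $P^t$ the summands are still independent, and $W$ has mean $\Lambda'(t)$ and variance $\Lambda''(t)$. Each summand is within $2b$ of its $P^t$-mean, so $|\Lambda'''|\le2b\Lambda''$.

(a) If $w\le s$, Chebyshev's inequality gives $P(W\ge w-2s)\ge\frac12$, which suffices. If $w$ exceeds the essential supremum of $W$, then $\Gamma(w)=0$. Otherwise there is a $t>0$ with $\Lambda'(t)=w-s$, and
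\[
 \Lambda''(t)\le V+2b\Lambda'(t)\le V+6b\le s^2/2.
\]
Hence $P^t(w-2s\le W\le w)\ge\frac12$, and so $P(W\ge w-2s)\ge\frac12e^{\Lambda(t)-tw}$.

(b) Take $t=2/V+4/\sqrt V\le6/\sigma^2$. Then $2bt\le\frac23<\log2$, so $V/2\le\Lambda''\le2V$ on $[0,t]$. Therefore $1+2\sqrt V\le\Lambda'(t)\le2tV$. With $P^t$-probability at least $\frac12$ we have $|W-\Lambda'(t)|\le2\sqrt V$, and then $1\le W\le2tV+2\sqrt V$. As $\Lambda(t)\ge0$ and $t\sqrt V\le6/\sigma$, it follows that
\[
 P(W\ge1)\ge\tfrac12\exp\bigl(-2t^2V-2t\sqrt V\bigr)\ge\tfrac12e^{-84/\sigma^2}.\qedhere
\]
\end{proof}

In the three parts of the proof of Theorem~\ref{th:tail}, we rescale so that $x=1$. Replacing every $X_i$ and $c_i$ by its negative leaves $I$ and $H_M$ unchanged; we refer to this as reflection.

\begin{proof}[Proof of Theorem~\upn{\ref{th:tail}(a)}]
Let $K=\lceil4/\delta\rceil$ and $h=K^{-2}$. We first show that
\begin{equation}\label{eq:big}
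 P(A_u)\le e^{2K-I(1)}\qquad\text{if $u$ has $K$ entries and }|u|\ge2.
\end{equation}
Assume that $P(A_u)>0$, and let $Q_i$ be the conditional law of $Z_i$ given $A_u$. Since $A_u$ is increasing, Harris's inequality gives $N_\bQ^+\ge N_\bP^+$ and $N_\bQ^-\le N_\bP^-$. Moreover, $N_\bQ^+(y)\ge j$ for $0<y<u_j$.

We compare $\bQ$ with a second tuple, obtained by moving the top mass of $\bP$ to the negative half-line. Put $g=g_K^\nu1_{(0,\oo)}$, where $\nu=\sum P_i$. Put $\alpha_i=\int g\,dP_i$ and
\[
 R_i=(1-g)P_i+\alpha_iP_i(\,\cdot\mid(-\oo,0]).
\]
Then $dR_i/dP_i\le1+2\alpha_i$, so $D(\bR)\le2\sum\alpha_i\le2K$. On $(0,\oo)$ we have
\[
 N_\bR^+=(N_\bP^+-K)_+\le(N_\bQ^+-K)_+,\qquad N_\bR^-\ge N_\bP^-\ge N_\bQ^-.
\]
Therefore
\[
 m(\bQ)-m(\bR)\ge\int_0^\oo\min\bigl(K,\lfloor N_\bQ^+(y)\rfloor\bigr)\,dy\ge|u|\ge2.
\]
One of $|m(\bQ)|$ and $|m(\bR)|$ is thus at least $1$. By \eqref{eq:csiszar}, $I(1)\le\max(-\log P(A_u),2K)$, which proves \eqref{eq:big}.

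Write $z_j^+=z_j$, and let $z_j^-$ be the $j$th largest of the $(-Z_i)_+$, again $0$ for $j>n$. Let $F^\pm=\{z_1^\pm+\dots+z_K^\pm\ge3\}$. On $F^+$, the vector with entries $u_j=\min(3,h\lfloor z_j/h\rfloor)$, $j\le K$, has $|u|\ge2$, and $A_u$ occurs. There are at most $(3K^2+1)^K$ such vectors. By \eqref{eq:big} and reflection,
\[
 P(F^+\cup F^-)\le2(3K^2+1)^Ke^{2K-I(1)}.
\]

Outside $F^+\cup F^-$ we have $z_1^\pm<3$ and $z_K^\pm<3/K$. Partition $\{|S|\ge1+\delta\}\setminus(F^+\cup F^-)$ according to the sign of $S$ and the values of $\lfloor z_j^\pm/h\rfloor$ for $j\le K$. There are at most $2(3K^2)^{2K}$ cells. Let $A$ be a cell of positive probability, and now let $Q_i$ be the conditional law of $Z_i$ given $A$.

For either sign, the count $\#\{i:\pm Z_i>y\}$ is constant on $A$ for all $y>0$ outside the union of $(0,3/K]$ and $K$ intervals of length $h$. Its conditional mean $N_\bQ^\pm(y)$ is therefore an integer outside a set of measure at most $4/K\le\delta$. Hence
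\[
 0\le\int_0^\oo\bigl(N_\bQ^\pm-\lfloor N_\bQ^\pm\rfloor\bigr)\,dy\le\delta.
\]
The $Z_i$ are bounded on $A$, and $E[S\mid A]=c+\int_0^\oo(N_\bQ^+-N_\bQ^-)\,dy$. It follows that
\[
 |m(\bQ)|\ge|E[S\mid A]|-\delta\ge1.
\]
So $P(A)\le e^{-I(1)}$ by \eqref{eq:csiszar}, and summing over the cells finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\upn{\ref{th:tail}(b)}]
Write $H=H_M(1)$. Observe first that
\begin{equation}\label{eq:Hbig}
 H\ge P(A_u)\qquad\text{if $u$ has $k\le e^{3M}$ entries and }|u|\ge2.
\end{equation}
To see this, let $b=1/(kM)$. By Jensen's inequality, $\Gamma_b(w)=1$ for $w\le E[W_b]$. If $E[W_b]\ge-1$, this gives $\Gamma_b(1-|u|)=1$. If $E[W_b]<-1$, the zero vector with $k$ entries gives $H_M^-(1)=1$.

Fix $\bQ$ with $D(\bQ)<\oo$ and $|m(\bQ)|\ge1+\delta$. We must show that $e^{-D(\bQ)}\le CH$. By reflection, assume that $m(\bQ)\ge1+\delta$. Let the $v_j$ be as in Lemma~\ref{lem:jumps}, and put $K=\lceil e^{2M}\rceil$, so that $2KM\le e^{3M}$.

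If $v_1+\dots+v_K\ge2$, then \eqref{eq:Hbig} and Lemma~\ref{lem:jumps} give $H\ge e^{-K-D(\bQ)}$, and we are done. Otherwise, since $\sum_{k\le K}1/(kM)\ge2$, there is a $k\le K$ with $v_k<b$, where $b=1/(kM)$. Let $r<k$ be the number of $v_j$ that exceed $b$, and let $u=(v_1,\dots,v_r,0,\dots,0)$ have $k$ entries.

Put $\lambda=N_\bP^+(b)$. If $\lambda\ge2kM$, apply Lemma~\ref{lem:jumps} with $Q_i=R_i=P_i$ to the vector having $2kM$ entries equal to $b$. By \eqref{eq:Hbig} we get $H\ge e^{-2KM}$, which suffices. So assume that $\lambda<2KM$.

Let
\[
 w=c+\sum_i\int\omega_b\,dQ_i=c+\int_0^b(N_\bQ^+-N_\bQ^-)\,dy.
\]
We have $\int_b^\oo\lfloor N_\bQ^+\rfloor\,dy=\sum_j(v_j-b)_+=|u|-rb$. Discarding the negative part of the integrand in $m(\bQ)$ for $y>b$, we obtain
\[
 1+\delta\le m(\bQ)\le w+b+|u|-rb.
\]
Since $b\le\delta$, this yields
\begin{equation}\label{eq:w}
 w-rb\ge1-|u|.
\end{equation}

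Fix $t\ge0$, and let $R_i$ have density $e^{t\omega_b}/E[e^{t\omega_b(Z_i)}]$ with respect to $P_i$. This density is at most $2e^{tb}$, because $P(Z_i\ge0)\ge\frac12$. Also
\[
 \sum_iD(Q_i\|R_i)=D(\bQ)+\log E\bigl[e^{t(W_b-w)}\bigr].
\]
Lemma~\ref{lem:jumps} therefore gives
\begin{equation}\label{eq:tilted}
 e^{-D(\bQ)}\le e^kR(A_u)\,E\bigl[e^{t(W_b-w)}\bigr].
\end{equation}

Let $\Pi$ be the sum of $\prod_{j\le r}P(Z_{i_j}\ge u_j)$ over all $r$-tuples $(i_1,\dots,i_r)$ of distinct indices. The union bound gives $R(A_u)\le(2e^{tb})^r\Pi$. For each such tuple, consider the event that $Z_{i_j}\ge u_j$ for $j\le r$ and $Z_i\le b$ for every other $i$. These events are contained in $A_u$. Since $u_j>b$ for $j\le r$, no point lies in more than $r!$ of them. By \eqref{eq:nojump}, $4^{-\lambda}\Pi\le r!\,P(A_u)$. Combining these facts with \eqref{eq:w} and \eqref{eq:tilted}, we find that
\[
 e^{-D(\bQ)}\le(2e)^KK!\,4^{2KM}\,P(A_u)\,E\bigl[e^{t(W_b-1+|u|)}\bigr].
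\]
The infimum of the right side over $t\ge0$ is at most $CH$.
\end{proof}

\begin{proof}[Proof of Theorem~\upn{\ref{th:tail}(c)}]
Put $p=P(|S|\ge1-\delta)$. Fix $k\le e^{3M}$ and a vector $u$ with $k$ entries, and write $b=1/(kM)$ and $W=W_b$. By reflection, it is enough to prove that
\begin{equation}\label{eq:goal}
 P(A_u)\,\Gamma_b(1-|u|)\le Cp.
\end{equation}
The left side is at most $1$. We may therefore discard any case in which $p$ is bounded below by a positive constant depending only on $\delta$ and $M$.

Let $\ell=2kM$, and suppose first that $\sum_iP(|Z_i|>b)\ge4\ell$. Let $\xi_i=Z_i-\tilde Z_i$, where $(\tilde Z_i)$ is an independent copy of $(Z_i)$. Then $P(|\xi_i|>b)\ge\frac12P(|Z_i|>b)$. The number of $i$ with $|\xi_i|>b$ thus has mean at least $2\ell\ge8$, and its variance is at most its mean. By Chebyshev's inequality, this number is at least $\ell$ with probability at least $\frac12$.

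Condition on the $|\xi_i|$ and choose $\ell$ such indices. With probability at least $2^{-\ell-1}$, the chosen $\xi_i$ are all positive and the others have a non-negative sum. As $\ell b=2$, we get
\[
 2^{-\ell-2}\le P\Bigl(\sum\xi_i\ge2\Bigr)\le2P(|S|\ge1)\le2p.
\]
This case may be discarded.

We can now assume that $\sum_iP(|Z_i|>b)<8Me^{3M}$. Put $\gamma=4^{-8Me^{3M}}$. By \eqref{eq:nojump}, the increasing event $G=\{Z_i\ge-b\text{ for all }i\}$ has probability at least $\gamma$. On $G$,
\begin{equation}\label{eq:onG}
 S=W+\sum_i(Z_i-b)_+.
\end{equation}
Harris's inequality gives $P(S\ge1)\ge\gamma P(W\ge1)$. Adding the reflected inequality, we obtain $p\ge\gamma P(|W|\ge1)$.

Put $\sigma=\delta/8$, and note that $b\le\delta^2/1200\le\sigma^2/18$. If $\Var W\ge\sigma^2$, apply Lemma~\ref{lem:tilt}(b) to whichever of $W$ and $-W$ has non-negative mean. This gives $P(|W|\ge1)\ge\frac12e^{-84/\sigma^2}$. If $\Var W<\sigma^2$ and $E[W]<-2$, then $P(|W|\ge1)\ge\frac12$ by Chebyshev's inequality. Both cases may be discarded.

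There remains the case $\Var W<\sigma^2$ and $E[W]\ge-2$. Lemma~\ref{lem:tilt}(a) applies with $w=1-|u|$ and $s=\delta/4$. It shows that the increasing event $B=\{W\ge1-|u|-\delta/2\}$ has probability at least $\frac12\Gamma_b(1-|u|)$. On $A_u\cap G\cap B$, equation \eqref{eq:onG} gives
\[
 S\ge W+|u|-kb\ge1-\delta/2-1/M\ge1-\delta.
\]
All three events are increasing, so $p\ge\frac12\gamma P(A_u)\Gamma_b(1-|u|)$. This is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:two-sided} and of Theorem~\upn{\ref{th:main}}]
The function $I$ is increasing. The upper bound in \eqref{eq:two-sided} follows from part (a) at the point $x/(1+\delta)\ge(1-\delta)x$. The lower bound follows from parts (b) and (c), used with $\delta/3$ in place of $\delta$ at the point $x/(1-\delta/3)$, since $(1+\delta/3)/(1-\delta/3)\le1+\delta$.

If $\e>\e_0$, choose $\delta$ with $(1-\delta)\e>\e_0$. The upper bound in \eqref{eq:two-sided} then shows that \eqref{eq:series} converges. If $0<\e<\e_0$, choose $\delta$ with $(1+\delta)\e<\e_0$. The lower bound then shows that it diverges.
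\end{proof}

Theorem~\ref{th:three} rests on the following estimate.

\begin{lem}\label{lem:explicit}
Let $X_1,\dots,X_n$ be independent, identically distributed and symmetric. For $x>0$, put $F=\max(J_n(x),e^{-\kappa_n(x)})$. Then
\[
 \tfrac18P(|S_n|\ge17x)\le F\le60\,P(|S_n|\ge x/20).
\]
\end{lem}

\begin{proof}
We begin with the first inequality. If $F=0$, then $|X_1|<x/n$ almost surely, and the inequality holds. It is trivial if $F>e^{-2}$. So let $F=e^{-p}$ with $2\le p<\oo$, and put $\ell=\min(n,\lceil p\rceil-1)$ and $t=p/(4x)$. For $k\le\ell$ we have $e^{-k}>J_n(x)$, and therefore
\begin{equation}\label{eq:levels}
 nP(|X_1|\ge x/k)\le ke^{-p/k}.
\end{equation}
In particular, $P(\max_i|X_i|\ge x)\le e^{-p}$.

Next consider the summands with $x/\ell\le|X_i|<x$. For $x/\ell\le y<x$, take $k=\lceil x/y\rceil\le\min(\ell,2x/y)$ in \eqref{eq:levels} to get $nP(|X_1|\ge y)\le\ell e^{-2ty}$. Thus $Y=e^{t|X_1|}1_{\{x/\ell\le|X_1|<x\}}$ satisfies $nP(Y\ge s)\le\ell\min(1,s^{-2})$ for $s>0$, whence $nE[Y]\le2\ell\le2p$. The absolute values of these summands therefore add up to $12x$ or more with probability at most
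\[
 e^{-12tx}(1+E[Y])^n\le e^{-p}.
\]

Let $U$ be the sum of the terms with $|X_i|<x/\ell$. If $\ell=n$, then $|U|<x$. Otherwise $\ell\ge p/2$, so $tx/\ell\le\frac12$. Also $nT(x/\ell)<x^2/\ell$, because $\ell<p\le\kappa_n(x)$. Using $\cosh v\le1+v^2$ for $|v|\le\frac12$, we get $E[e^{\pm tU}]\le e^{t^2x^2/\ell}\le e^{p/8}$, and so $P(|U|\ge5x)\le2e^{-p}$. Altogether, $P(|S_n|\ge17x)\le4F$ in this case.

For the second inequality, suppose that $1\le k\le n$ and $0\le\rho\le1/e$ satisfy
\begin{equation}\label{eq:block}
 P(S_r\ge x/(2k))\ge\rho/30\qquad\text{whenever }n/(2k)\le r\le n.
\end{equation}
Put $j=\max(1,\lfloor k/5\rfloor)\ge k/10$. Split $S_n$ into $j$ blocks of length $\lfloor n/j\rfloor\ge n/(2k)$ and a symmetric remainder. Since $\rho/30\ge\rho^5$, we obtain
\[
 P(S_n\ge x/20)\ge\tfrac12(\rho/30)^j\ge\rho^k/60.
\]
It remains to verify \eqref{eq:block} for the pairs $(k,\rho)$ that occur in $F$. Write $y=x/k$.

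If $\rho=\min(1/e,(n/k)P(|X_1|\ge y))$, L\'evy's inequality gives
\[
 P(S_r\ge y)\ge\tfrac14P\bigl(\max_{i\le r}|X_i|\ge y\bigr)\ge\tfrac14(1-e^{-\rho/2})\ge\rho/16.
\]

Finally, let $k=\kappa_n(x)<\oo$ and $\rho=1/e$. Then $nT(y)\ge ky^2$, which forces $k\le n$. The sum $U'=\sum_{i\le r}X_i1_{\{|X_i|<y\}}$ has variance $v\ge y^2/2$ and fourth moment at most $3v^2+y^2v\le5v^2$. By the Paley-Zygmund inequality, $P(|U'|\ge y/2)\ge\frac1{20}$. The pair $(U',S_r-U')$ keeps its law when either coordinate changes sign. Hence $P(S_r\ge y/2)\ge\frac1{80}\ge\rho/30$.
\end{proof}

\begin{proof}[Proof of Theorem~\upn{\ref{th:three}}]
Let $\eta_1,\eta_2,\dotsc$ be independent random signs, independent of the $X_i$, and put $S_n'=\sum_{i\le n}\eta_iX_i$. The functions $J_n$ and $\kappa_n$ depend only on the law of $|X_1|$. By Lemma~\ref{lem:explicit}, conditions (ii) and (iii) hold for all $\e>0$ if and only if
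\begin{equation}\label{eq:symm}
 \sum_n\tau_nP(|S_n'|\ge\e a_n)<\oo,\qquad\forall\e>0.
\end{equation}

Suppose that \eqref{eq:series} converges for all $\e>0$. Then (i) holds, because $|\mu_n|>\e a_n$ implies $P(|S_n|\ge\e a_n)\ge\frac12$. Montgomery-Smith~\cite{MS} proved that $P(|S_j|>t)\le3P(|S_n|>t/10)$ for $j\le n$ and $t>0$. Given the signs, $S_n'$ is a difference of two sums, each of at most $n$ of the $X_i$. So $P(|S_n'|>20t)\le6P(|S_n|>t)$, and \eqref{eq:symm} follows.

Conversely, let $\tilde S_n$ be the sum of an independent copy $(\tilde X_i)$ of $(X_i)$. Then $S_n-\tilde S_n$ has the law of $\sum_{i\le n}\eta_i(X_i-\tilde X_i)$, so that
\[
 P(|S_n-\mu_n|\ge t)\le2P(|S_n-\tilde S_n|\ge t)\le4P(|S_n'|\ge t/2).
\]
Consequently,
\[
 P(|S_n|\ge\e a_n)\le1_{\{|\mu_n|>\e a_n/2\}}+4P(|S_n'|\ge\e a_n/4).
\]
Multiplying by $\tau_n$ and summing, we see that (i) and \eqref{eq:symm} imply the convergence of \eqref{eq:series} for all $\e>0$.
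\end{proof}

\end{document}
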